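\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\sM}{\mathsf{M}}
\DeclareMathOperator{\Lun}{Lun}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ori}{or}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

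\title[Scissors congruence of flexible polyhedra]{Scissors congruence and volumes of flexible polyhedra in spheres and Lobachevsky spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Strong Bellows Conjecture, up to torsion, for polyhedra with algebraic vertices in the Lobachevsky spaces of all dimensions $n\ge 3$: any two such positions of a flexible polyhedron are rationally scissors congruent. In spheres even the volume may vary, and the Modified Bellows Conjecture is known to be false. We find the law that replaces it: rationally, any two algebraic positions of a flexible spherical polyhedron differ by a single lune. Without any arithmetic assumption, we show that the Dehn invariant of a flexible spherical polyhedron changes exactly as that of a lune, and that $\exp(2\pi i\CV/\sigma_n)$ is a polynomial in the coordinates of the vertices. Here $\CV$ is the volume of the polyhedron and $\sigma_n$ is the volume of the sphere.
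\end{abstract}

\maketitle

\section{Introduction}

Let $\X^n$ be the sphere $\bS^n$ of curvature $1$ or the Lobachevsky space $\Lambda^n$ of curvature $-1$, and let $\sigma_n$ be the volume of $\bS^n$. A \textit{flexion} of a closed oriented polyhedral hypersurface is a continuous deformation of it in which all faces move as rigid bodies. Self-intersections are allowed. Precise definitions are given in Section~\ref{s_def}.

The \textit{Bellows Conjecture} says that, in dimensions $n\ge3$, the enclosed volume does not change during a flexion. In Euclidean spaces it was proved by Sabitov~\cite{Sab} for $n=3$ and by Gaifullin~\cite{GaiE} for $n\ge4$. In $\Lambda^n$ it was proved by Gaifullin~\cite{GaiL} for odd $n$ and recently by Li~\cite{Li} for even $n$. In spheres it is false. Alexandrov~\cite{Ale} found a counterexample in an open hemisphere of $\bS^3$, and Gaifullin~\cite{GaiS} found embedded counterexamples in all dimensions. The paper~\cite{GaiS} argued that some form of the conjecture should nevertheless survive in spheres. It proposed the \textit{Modified Bellows Conjecture}: the volume becomes constant after suitable vertices are replaced with their antipodes. This was disproved in~\cite{GaiX}, which left the spherical case without a conjectural answer.

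Connelly's \textit{Strong Bellows Conjecture}~\cite{Con} asks for much more than the constancy of the volume. It says that all positions of a flexible polyhedron are scissors congruent. Gaifullin and Ignashchenko~\cite{GI} proved that Euclidean flexions preserve the Dehn invariant. By the theorems of Sydler and Jessen, this settles the conjecture in Euclidean dimensions $3$ and $4$. The Dehn invariant is also preserved in $\Lambda^n$, see~\cite{GI},~\cite{Li}. However, it is not known, even for $n=3$, whether the volume and the Dehn invariant determine a non-Euclidean polytope up to scissors congruence. So these results do not give any dissections.

In the present paper we obtain scissors congruences in all dimensions, and at the same time find the spherical form of both conjectures. Let $\CP(\X^n)$ be the scissors congruence group. A polyhedron $P$ has a class $[P]\in\CP(\X^n)$ and a generalized volume $\CV(P)$. We call $P$ \textit{algebraic} if the coordinates of its vertices in the vector model are algebraic numbers. If the (hyperbolic) cosines of the edge lengths are algebraic, then algebraic polyhedra are dense in the configuration space. A \textit{lune} is the part of $\bS^n$ between two half-hyperplanes with a common boundary. The class of a lune is additive in its angle, so it extends to a homomorphism $\theta\mapsto\Lun(\theta)$ from $\R$ to $\CP(\bS^n)$. The volume of $\Lun(\theta)$ is $\sigma_n\theta/2\pi$.

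\begin{theorem}\label{t_main}
Let $P_t$, $0\le t\le1$, be a flexion in $\X^n$, $n\ge3$, such that $P_0$ and $P_1$ are algebraic. Then there is a positive integer $m$ with the following property.
\begin{enumerate}
\item If\/ $\X^n=\Lambda^n$, then $m[P_1]=m[P_0]$.
\item If\/ $\X^n=\bS^n$, then $m[P_1]=m[P_0]+m\Lun(\theta)$, where $\theta=2\pi\bigl(\CV(P_1)-\CV(P_0)\bigr)/\sigma_n$.
\end{enumerate}
\end{theorem}

For embedded polyhedra in $\Lambda^n$, this means that $m$ copies of $P_0$ can be cut into finitely many pieces and reassembled into $m$ copies of $P_1$. In $\bS^n$ one has to add $m$ equal lunes to the smaller side. In particular, the algebraic polyhedra in $\Lambda^n$ with given combinatorial type and edge lengths have only finitely many classes in $\CP(\Lambda^n)\otimes\Q$.

Our second theorem has no arithmetic hypothesis. We call faces of codimension $2$ \textit{ridges}. We write $V_F$ for the $(n-2)$-dimensional volume of a ridge $F$, and $\psi_F$ for the oriented dihedral angle at it.

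\begin{theorem}\label{t_vol}
Fix a combinatorial type and edge lengths of polyhedra in $\bS^n$, $n\ge2$.
\begin{enumerate}
\item There is a polynomial $R$ with complex coefficients in the coordinates of the vertices such that $\exp\bigl(2\pi i\,\CV(P)/\sigma_n\bigr)=R(P)$ for all these polyhedra $P$.
\item Let $\theta_F$ and $\theta$ be the increments of $\psi_F$ and of\/ $2\pi\CV/\sigma_n$ along a flexion. Then
\begin{equation}\label{e_lune}
\sum_F V_F\otimes\theta_F=\sigma_{n-2}\otimes\theta\qquad\text{in }\R\otimes_\Q\R .
\end{equation}
\end{enumerate}
\end{theorem}

Modulo $\pi$ in the second factor, the left-hand side of~\eqref{e_lune} is the increment of the Dehn invariant, and the right-hand side is the Dehn invariant of $\Lun(\theta)$. For example, some of the cross-polytopes in~\cite{GaiS} have volume $(\sigma_n/\pi)\arctan(\lambda u)$, where $u$ is a rational parameter of the flexion. For them $R=(1+i\lambda u)/(1-i\lambda u)$.

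\begin{cor}
For given combinatorial type and edge lengths in $\bS^n$, there are rational numbers $q_F$ such that $\CV-\frac{\sigma_n}{2\pi}\sum q_F\psi_F$ is constant during every flexion. The volume is constant unless $\sigma_{n-2}$ is a rational linear combination of the numbers $V_F$. A flexion that preserves the volume preserves the Dehn invariant.
\end{cor}

\begin{proof}
Take a $\Q$-linear map $f\colon\R\to\Q$ with $f(\sigma_{n-2})=1$, put $q_F=f(V_F)$, and apply $f$ to the first factor in~\eqref{e_lune}. If $\sigma_{n-2}$ is not in the span of the $V_F$, we can achieve that all $q_F$ vanish. The last assertion is~\eqref{e_lune} with $\theta=0$.
\end{proof}

In~\cite{GI} the last assertion was obtained under the assumption that \textit{all} flexions of the polyhedron preserve the volume, see Remark~1.4 there.

\begin{remark}
Theorem~\ref{t_main} falls short of the full Strong Bellows Conjecture in two respects. First, we remove the multiplier $m$ only when $\CP(\X^n)$ is known to be torsion-free, as it is for $n=3$, see~\cite{Dup}. Second, we prove nothing about scissors congruence of non-algebraic positions. Already for $n=3$, our method would then need the rigidity conjecture for the Bloch group, which is open.
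\end{remark}

Theorem~\ref{t_vol} is proved in Section~\ref{s_vol}. The proof of Theorem~\ref{t_main} occupies Sections~\ref{s_groups}--\ref{s_proof}. We show that the class of an algebraic polytope is controlled by its Dehn invariants, taken with values in scissors congruence groups, together with the volumes of its Galois conjugates. Then we show, by induction over links, that a flexion preserves all these invariants, apart from the contribution of a lune. Several ingredients are due to others. The lattice construction in Section~\ref{s_ridges} is Li's~\cite{Li}. The use of $\Q$-linear functionals in Section~\ref{s_vol} comes from~\cite{GI}. The homological description of scissors congruence goes back to Dupont and Sah~\cite{Dup},~\cite{Sah}; for its relation to Dehn invariants see~\cite{Cat},~\cite{CZ}. The function in Section~\ref{s_reg} is an elementary version of the real period of Goncharov's Hodge structure of a simplex~\cite{Gon}, and is built from Aomoto's differential system~\cite{Aom}. The idea that Dehn invariants and regulators should classify algebraic polytopes is also Goncharov's~\cite{Gon}. The arithmetic input is a theorem of Borel and Yang~\cite{BY}.

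\section{Definitions and notation}\label{s_def}

Put $N=n+1$. Let $V$ be the Euclidean space $\R^N$ if $\X^n=\bS^n$, and the Lorentzian space $\R^{n,1}$ if $\X^n=\Lambda^n$. Let $E(V)$ be the set of non-zero vectors in the first case and the set of future time-like vectors in the second. Vectors of $E(V)$ represent points of $\X^n$. We regard $V$ as a subset of $\C^N$ with the bilinear form $\sum x_jy_j$, using in the Lorentzian case the embedding $x\mapsto(ix_0,x_1,\ldots,x_n)$.

An \textit{orientation} of a non-degenerate complex quadratic space is a top-degree alternating form $\det$ whose square is the Gram determinant. Orientations of a space and of a non-degenerate subspace $U$ induce an orientation of $U^\perp$ by the rule $\det(x,y)=\det(x)\det(y)$. A basis of $V$ is \textit{positive} if its determinant lies in $\R_{>0}$ in the Euclidean case, and in $i\R_{>0}$ in the Lorentzian case.

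We work with arbitrary simplicial cycles, since this class is closed under taking links. It contains the fundamental cycles of oriented pseudo-manifolds. A \textit{combinatorial type} is an alternating integer-valued function $Z$ on $(N-1)$-tuples of elements of a finite set of vertices such that $\sum_aZ(a,F)=0$ for every $(N-2)$-tuple $F$. Tuples $T$ with $Z(T)\ne0$ are \textit{facets}, and their subsets are \textit{faces}. We denote by $|F|$ the number of vertices of $F$, so ridges have $|F|=N-2$. In sums over faces, each face is taken with one fixed ordering.

A \textit{polyhedron} of type $Z$ is a family $P=(v_a)$ of vectors of $E(V)$ such that the tuple $v_T$ is linearly independent for each facet $T$. Thus faces are non-degenerate, as in~\cite{GaiS},~\cite{GI}. A \textit{flexion} is a continuous family of polyhedra along which the Gram matrices of all facets are constant. We denote by $\Sigma$ the set of polyhedra with given Gram matrices of facets. We denote by $\Sigma_\C$ the affine variety of all families of vectors in $\C^N$ with these Gram matrices. For a face $F$, let $\delta_F$ be the square root of its Gram determinant that lies in $\R_{>0}$ or $i\R_{>0}$. We orient the span of $v_F$ by $\det(v_F)=\delta_F$. The \textit{link} $P_F$ is the polyhedron of type $Z(\,\cdot\,,F)$ in the oriented Euclidean space $v_F^\perp$ whose vertices are the projections of the $v_a$. A flexion of $P$ induces flexions of its links.

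For generic $u\in E(V)$, let $\varkappa_P$ be the sum over all facets $T$ of the indicator functions of the simplices $(u,v_T)$, multiplied by $Z(T)$ and by the sign of the basis $(u,v_T)$. Then $[P]$ is the class of $\varkappa_P$ in $\CP(\X^n)$, and $\CV(P)$ is its integral. In $\Lambda^n$ they do not depend on $u$. In $\bS^n$ a change of $u$ adds an integer constant to $\varkappa_P$. This does not affect our theorems, since $[\bS^n]=\Lun(2\pi)$.

In an oriented plane with an orthonormal basis $e_1,e_2$ of determinant $1$, put $\zeta(x)=\langle x,e_1+ie_2\rangle$ and $\chi(x)=\zeta(x)^2/\langle x,x\rangle$. For non-isotropic $a$ and $b$, we have
\begin{equation}\label{e_r}
\frac{\zeta(b)}{\zeta(a)}=\frac{\langle a,b\rangle+i\det(a,b)}{\langle a,a\rangle},\qquad
r(a,b):=\frac{\chi(b)}{\chi(a)}=\frac{\langle a,b\rangle+i\det(a,b)}{\langle a,b\rangle-i\det(a,b)} .
\end{equation}
In a Euclidean plane $r=e^{2i\varphi}$, where $\varphi$ is the oriented angle. In a Lorentzian plane $r=e^{2\ell}$, where $\ell$ is the oriented length. For a ridge $F$, let $\zeta_F$ be the function $\zeta$ of the plane $v_F^\perp$, and put
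$$
z_F=\prod_a\zeta_F(v_a)^{Z(a,F)} .
$$
The exponents sum to zero. Hence, by~\eqref{e_r}, both $z_F$ and $z_F^{-1}$ are polynomial functions on $\Sigma_\C$. On $\Sigma$, the function $z_F$ equals $e^{i\psi_F}$ times a positive constant. Schl\"afli's formula, summed over the simplices $(u,v_T)$, gives
\begin{equation}\label{e_schl}
d\CV=\pm\frac1{n-1}\sum_FV_F\,d\psi_F ,
\end{equation}
where the sign is that of the curvature, see~\cite[Sect.~2]{GI}. Recall also that $\sigma_n=2\pi\sigma_{n-2}/(n-1)$.

\section{Volumes of flexible spherical polyhedra}\label{s_vol}

\begin{proof}[Proof of Theorem~\ref{t_vol}]
The complex quadric $Q=\{\langle x,x\rangle=1\}\subset\C^N$ has $\bS^n$ as a deformation retract. The volume form of $\bS^n$ extends to a closed holomorphic $n$-form $\Omega$ on $Q$. Let $U$ be the set of complex families $v=(v_a)$ such that $\operatorname{Re}\langle x,x\rangle>0$ for every convex combination $x$ of the vertices of a facet. This set is open. It contains $\Sigma_\C$, because the prescribed Gram matrices are real and positive definite.

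For $v\in U$, the formula $x\mapsto x/\sqrt{\langle x,x\rangle}$ maps $Z$ to an $(n-1)$-cycle $f_v$ in $Q$. This cycle bounds a chain, and the integral of $\Omega$ over the chain is a well-defined element $W(v)\in\C/\sigma_n\Z$. By Stokes' formula, the derivative of $W$ in a direction $\dot v$ is the integral over $f_v$ of the contraction of $\Omega$ with $\dot f_v$. This is complex linear in $\dot v$. So $\Phi=\exp(2\pi iW/\sigma_n)$ is a nowhere vanishing holomorphic function on $U$, and $\Phi=\exp(2\pi i\CV/\sigma_n)$ on $\Sigma$.

Put $a_F=V_F/\sigma_{n-2}$. By~\eqref{e_schl}, along smooth paths in $\Sigma$ we have
\begin{equation}\label{e_dlog}
\dlog\Phi=\sum_Fa_F\dlog z_F .
\end{equation}
Let $\Xi$ be an irreducible component of the complex Zariski closure of $\Sigma$. Its real points are Zariski dense. Hence the connected manifold $\Xi^{\mathrm{reg}}$ contains a totally real submanifold of maximal dimension lying in $\Sigma$. Therefore~\eqref{e_dlog} holds on all of $\Xi^{\mathrm{reg}}$, and $|\Phi|=c_\Xi\prod|z_F|^{a_F}$ on $\Xi$. Thus $\Phi$ has polynomial growth on the Zariski closure of $\Sigma$. A holomorphic function of polynomial growth on an algebraic subset of a complex affine space is the restriction of a polynomial, see~\cite{Bjo}. This proves the first assertion. The same argument applies to $\Phi^{-1}$.

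Let $f\colon\R\to\Q$ be a $\Q$-linear map taking integer values at $1$ and at all $a_F$. By~\eqref{e_dlog}, the winding numbers along any loop in $\Xi^{\mathrm{reg}}$ satisfy $w(\Phi)=\sum a_Fw(z_F)$. They are integers, so $f(1)w(\Phi)=\sum f(a_F)w(z_F)$. Hence all winding numbers of the invertible regular function
$$
h=\Phi^{-f(1)}\prod_Fz_F^{f(a_F)}
$$
vanish. If $h$ were non-constant on $\Xi$, it would be non-constant on an irreducible curve meeting $\Xi^{\mathrm{reg}}$. It would then have a pole on the smooth projective model of this curve, and a non-zero winding number around the pole. So $h$ takes only finitely many values on $\Sigma$, and is constant during a flexion. This means that $\sum f(a_F)\theta_F=f(1)\theta$. Any $\Q$-linear map $\R\to\Q$ has a non-zero multiple of the kind considered. Hence $\sum a_F\otimes\theta_F=1\otimes\theta$, which is equivalent to~\eqref{e_lune}.
\end{proof}

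\section{Groups of algebraic polytopes}\label{s_groups}

From now on, $V$ is a Euclidean or Lorentzian space of dimension $N\ge1$ over the field $k$ of real algebraic numbers. Polyhedra in $V$ are algebraic, while flexions between them take place in $V\otimes\R$. Let $\Gamma=\Gamma(V)$ be the group of isometries preserving $E(V)$, and $\Gamma^+$ its orientation-preserving subgroup. Let $\ori(V)$ be $\Q$ with $\Gamma$ acting by the determinant. A \textit{flat} is a non-zero subspace spanned by vectors of $E(V)$. A flat has the same type as $V$, and its orthogonal complement is Euclidean.

Let $\St(V)$ be the $\Q$-vector space generated by the symbols $[v_1,\ldots,v_N]$, $v_j\in E(V)$, subject to the following relations: the symbol of a linearly dependent tuple is zero, and
\begin{equation}\label{e_cocycle}
\sum_{j=0}^N(-1)^j[v_0,\ldots,\widehat v_j,\ldots,v_N]=0 .
\end{equation}
The symbols are alternating and do not change when a vector is rescaled. By coning and~\eqref{e_cocycle}, \textit{the sum of the symbols over any simplicial cycle of $N$-tuples is zero}. Put
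$$
S(V)=H_0\bigl(\Gamma;\St(V)\otimes\ori(V)\bigr).
$$
This space depends only on the type and the dimension of $V$. For Euclidean $V$ we denote it by $S_N$. For oriented $V$, symbols define elements of $S(V)$. A non-degenerate simplex $F$ spanning $V$ has the class $[F]\in S(V)$ given by a positive ordering of its vertices.

In the Lorentzian case, sending a symbol to the oriented simplex gives a linear map $S(V)\to\CP(\Lambda^n)\otimes\Q$. In particular, the volume is defined on $S(V)$. In the Euclidean case $S_N$ is the group of algebraic spherical polytopes modulo suspensions, see Section~\ref{s_proof}. If $N$ is odd, then $S_N=0$, because $-1$ fixes all symbols and reverses the orientation. If $N=2$, then $g\mapsto[u,gu]$ defines a surjection $\Gamma^+\otimes\Q\to S(V)$. Its composition with $r$ is injective by~\eqref{e_r}. Hence
\begin{equation}\label{e_two}
\Gamma^+\otimes\Q\cong S(V),\quad\text{and}\quad r\colon S(V)\to\C^*\otimes\Q\ \text{ is injective}\qquad(N=2).
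\end{equation}

We recall the description of $\St(V)$ by flags, see~\cite[Ch.~2,~3]{Dup}. Let $C$ be the acyclic complex in which $C_p$, $p\ge0$, is spanned by the $p$-tuples of vectors of $E(V)$. Let $C'$ be its subcomplex spanned by the tuples that do not span $V$. The complex $C/C'$ starts in degree $N$, and $H_N(C/C')=\St(V)$. Let $D(V)$ be the complex in which $D_p$, $p\ge1$, is spanned by the orthogonal decompositions $V=V_1\perp\cdots\perp V_p$ into non-zero subspaces such that $V_1$ is a flat. Its differential is the alternating sum of the mergings of neighbouring summands. Up to a shift by one, this is the augmented chain complex of the poset of proper flats. The tuples in any flat form an acyclic complex. So barycentric subdivision followed by passing to spans is an equivariant quasi-isomorphism from $C'$ to the shifted complex $D(V)$. Since $D_p=0$ for $p>N$, the homology of $D(V)$ is $\St(V)$, placed in degree $N$. Thus
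\begin{equation}\label{e_hyper}
S(V)=H_N\bigl(\Gamma;D(V)\otimes\ori(V)\bigr).
\end{equation}

For a proper flat $U$, there is a chain map $D(V)\to D(U)\otimes D(U^\perp)$. It cuts a decomposition at $U$ if $U$ is one of the partial sums $V_1+\cdots+V_s$, and sends it to zero otherwise. The sum of these maps over all flats of dimension $j$ induces the \textit{Dehn invariant} $\Delta_j\colon S(V)\to S(U)\otimes S_{N-j}$, $0<j<N$. On the symbol of a basis it is given by
$$
\Delta_j[v_1,\ldots,v_N]=\sum_{|I|=j}\sgn(I)\,[v_I]\otimes[v_{I^c}/v_I].
$$
Here $\sgn(I)$ is the sign of the shuffle $(I,I^c)$, and $v_{I^c}/v_I$ is the projection of $v_{I^c}$ to $v_I^\perp$. Each term is independent of the orientation chosen on the span of $v_I$.

A polyhedron $P$ in $V$ has the class $\{P\}=\sum_TZ(T)[u,v_T]\in S(V)$, which is independent of $u$. If $N-j$ is odd, then $\Delta_j=0$. If $N-j$ is even, then
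\begin{equation}\label{e_dehnP}
\Delta_j\{P\}=\sum_{|F|=j}[F]\otimes\{P_F\}.
\end{equation}
Indeed, take $u$ generic. The terms in which the first factor does not involve $u$ give the right-hand side. In the terms with a given first factor $[u,v_H]$, the second factors are summed over the cycle $Z(\,\cdot\,,H)$, and so cancel.

\section{Relations on faces of codimension 2}\label{s_ridges}

Li~\cite{Li} proved that in $\Lambda^n$ the volumes of the ridges, weighted by the orders of the functions $z_F$, sum to zero. We need this relation for the classes of the ridges, and in both geometries. The proof follows his construction.

\begin{lem}\label{l_ridges}
Let $P$ be a polyhedron in $V$, where $N\ge4$. Let $V'$ be a space of dimension $N-2$ of the same type as $V$. Let $\mu\colon S(V')\to\Q$ be a linear function that is integer on the classes of all ridges. Then $\prod_Fz_F^{\mu[F]}$ is constant on each connected component of\/ $\Sigma_\C$.
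\end{lem}

\begin{proof}
It is enough to show that the product has no zeros or poles on the smooth projective model of any irreducible curve in $\Sigma_\C$. Expanding at a point of the model, we regard the $v_a$ as vectors over the field $\C((t))$, with valuation $\nu$ and valuation ring $\CO=\C[[t]]$. We shall prove that
\begin{equation}\label{e_res}
\sum_F\nu(z_F)[F]=0\quad\text{in }S(V').
\end{equation}

Consider the graph whose vertices are the self-dual $\CO$-lattices in $\C((t))^N$. Two lattices $\CM$ and $\CM'$ are adjacent if $\CM/(\CM\cap\CM')$ has length $1$. The Gram matrix of a face $H$ is constant and invertible. So the self-dual lattices containing $v_H$ are the sums of $\CO v_H$ with self-dual lattices in $v_H^\perp$. A facet $T$ lies in exactly one lattice $\CM_T$. If $|H|=N-3$, then the lattices containing $v_H$ form the Bruhat--Tits tree of $\SO(3)\cong\mathrm{PGL}(2)$, see~\cite[Ch.~II]{Ser},~\cite[Lemma~3.1]{Li}. For a ridge $F$, put $e=e_1+ie_2$ and $f=(e_1-ie_2)/2$, where $e_1,e_2$ is the basis defining $\zeta_F$. Then $e$ and $f$ are isotropic, $\langle e,f\rangle=1$, and $i\det(v_F,e,f)=\delta_F$. The lattices containing $v_F$ form the line
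$$
\CM_F(j)=\CO v_F\oplus\CO t^{-j}e\oplus\CO t^jf,\qquad j\in\Z ,
$$
and the lattice of a facet $(a,F)$ is $\CM_F(j)$ with $j=\nu(\zeta_F(v_a))$.

Let $\gamma_F$ be the unique $1$-chain on this line with boundary $\sum_aZ(a,F)\CM_{(a,F)}$. Fix a direction of every edge $\varepsilon$ of the graph, and let $\gamma_F(\varepsilon)$ be the coefficient of $\varepsilon$ in $\gamma_F$. For $\varepsilon$ on the line of $F$, put $s(F,\varepsilon)=1$ if $j$ increases along $\varepsilon$, and $s(F,\varepsilon)=-1$ otherwise. Then
\begin{equation}\label{e_nu}
\nu(z_F)=\sum_\varepsilon s(F,\varepsilon)\gamma_F(\varepsilon).
\end{equation}
For each $\varepsilon$, the chain $Z_\varepsilon=\sum_F\gamma_F(\varepsilon)F$ is a cycle. Indeed, let $|H|=N-3$. The chain $\sum_b\gamma_{(b,H)}$ lies in the tree of $H$. Its boundary $\sum_{a,b}Z(a,b,H)\CM_{(a,b,H)}$ vanishes by antisymmetry. So this chain is zero, and therefore so is the coefficient of $H$ in $\partial Z_\varepsilon$.

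Let $\varepsilon=(\CM,\CM')$. The image $l$ of $t\CM'$ in the oriented complex quadratic space $\CM/t\CM$ is an isotropic line. Put $W_\varepsilon=l^\perp/l$. Orient this space by the form $w\mapsto i\det(w,x,y)$, where $x\in l$ and $\langle x,y\rangle=1$. The form does not depend on the choice of $x$, $y$, or the lifts of $w$. If $\varepsilon$ lies on the line of $F$ and starts at $\CM_F(j)$, then $l$ is spanned by $t^{-j}e$ or by $t^jf$, according to the sign $s(F,\varepsilon)$. Hence $v_F$ reduces to a basis of $W_\varepsilon$ with the same Gram matrix and with determinant $s(F,\varepsilon)\delta_F$.

Split $Z_\varepsilon$ into parts, each connected through common faces with $N-3$ vertices. Every part is a cycle. Take one part, and identify $W_\varepsilon$ with the complexification of $V'$, preserving orientation, so that the vertices of one of its ridges lie in $E(V')$. Then all its vertices lie in $E(V')$. Indeed, suppose that a ridge $(b,H)$ has the vertices of $H$ in $E(V')$. The Gram matrix determines the vertex $b$ up to the reflection in the span of $H$, and both solutions lie in $V'$. In the Lorentzian case they are future-directed, since $H$ is non-empty. So the sum of the symbols over this part is zero in $S(V')$. The symbol of $F$ is $s(F,\varepsilon)[F]$. Thus $\sum_Fs(F,\varepsilon)\gamma_F(\varepsilon)[F]=0$ for every $\varepsilon$, and~\eqref{e_res} follows from~\eqref{e_nu}.
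\end{proof}

\section{Volumes of Galois conjugate polyhedra}\label{s_reg}

A Galois conjugate of an algebraic simplex is a complex simplex, and its volume is multi-valued. We replace the volume with a single-valued function. In this section $N$ is even. A family of non-zero vectors in $\C^N$ is called \textit{admissible} if every linearly independent subfamily has non-zero Gram determinant. For two non-isotropic vectors in an oriented plane, put $\omega(a,b)=\frac1{4\pi i}\dlog r(a,b)$.

\begin{propos}\label{p_L}
For every even $N\ge2$, there is a complex-valued function $L$ on admissible $N$-tuples in $\C^N$ with the following properties.
\begin{enumerate}
\item $L$ is alternating, and $L(gv)=\det g\cdot L(v)$ for $g\in\mathrm{O}(N,\C)$. It vanishes on dependent tuples and on bases with real positive definite Gram matrix.
\item $L$ is real analytic on admissible bases. If $N=2$, then $L=\frac1{2\pi i}\log|r|$. If $N\ge4$, then
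\begin{equation}\label{e_dL}
dL(v)=\sum_{|I|=N-2}\sgn(I)\,L(v_I)\,\omega(v_{I^c}/v_I)-\sum_{|I|=2}\sgn(I)\,\overline{\omega(v_I)}\,L(v_{I^c}/v_I).
\end{equation}
\item $L$ satisfies relation~\eqref{e_cocycle} for every admissible family $v_0,\ldots,v_N$. In particular, it is invariant under rescaling the vectors.
\item On simplices in $\Lambda^{N-1}$, the function $L$ is a non-zero constant multiple of the oriented volume.
\end{enumerate}
\end{propos}

\begin{proof}
\textsl{Construction.} Let $\mathcal G$ be the connected manifold of complex symmetric $N\times N$ matrices $G$ with non-zero principal minors. We work on its universal cover, with the unit matrix as the base point. For $J\subset[N]=\{1,\ldots,N\}$, let $\delta_J$ be the branch of $\sqrt{\det G_J}$ equal to $1$ at the base point. For $J=I\sqcup\{a,b\}$, let $c$ be the Schur complement of $G_I$ in $G_J$, and put
$$
\omega_{IJ}=\frac1{4\pi i}\dlog\frac{c_{ab}+i\delta_J/\delta_I}{c_{ab}-i\delta_J/\delta_I} .
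$$
This form is holomorphic, since the product of the numerator and the denominator is $c_{aa}c_{bb}\ne0$. Put $\omega_{IJ}=0$ for all other pairs of subsets. We obtain a $2^N\times2^N$ matrix $\omega$ of $1$-forms.

Suppose first that $G$ is the Gram matrix of a real basis $v$. Then $2\pi\omega_{IJ}$ is the differential of the dihedral angle of the spherical simplex $v_J$ at its face $v_I$. For $s\in\{\pm1\}^N$, put $\Pi_{s,\emptyset}=1$ and
$$
\Pi_{s,J}=\sigma_{|J|-1}^{-1}\,\vol\bigl((s_av_a)_{a\in J}\bigr)\prod_{a\in J}s_a .
$$
Schl\"afli's formula for these simplices says that $d\Pi=\Pi\omega$. At the base point $\Pi_{s,J}=2^{-|J|}\prod_{a\in J}s_a$, so $\Pi$ is invertible there.

Let us continue $\Pi$ analytically. Let $Q\subset\C^N$ be the quadric $\sum G_{ab}t_at_b=1$, and let $H\subset Q$ be the union of its sections by the coordinate hyperplanes. Define $(Q_J,H_J)$ in the same way from $G_J$. For $G\in\mathcal G$, the projective closure of $Q$ is smooth, and the coordinate hyperplanes and the hyperplane at infinity cut out a normal crossing divisor on it. So all these spaces form locally trivial families over $\mathcal G$. The iterated boundary maps take a class $\gamma\in H_{N-1}(Q,H)$ to classes $\gamma_J\in H_{|J|-1}(Q_J,H_J)$ and to an integer $\gamma_\emptyset$. For positive definite $G$, the real orthants give simplices $\gamma^s$ with $\gamma^s_\emptyset=1$, and
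$$
\Pi_{s,J}=\frac{\delta_J}{\sigma_{|J|-1}}\int_{\gamma^s_J}\eta_J ,
$$
where $\eta_J$ is the contraction of $\bigwedge_{a\in J}dt_a$ with $\sum t_a\partial/\partial t_a$. Parallel transport of the classes $\gamma^s$ gives the analytic continuation of $\Pi$. The continued matrix still satisfies $d\Pi=\Pi\omega$, and hence is invertible everywhere.

At the base point, $Q$ deformation retracts to the real sphere, preserving all coordinate hyperplanes: one shrinks the imaginary part of $t$ and rescales the real part. Therefore the $\gamma^s$ form a basis of $H_{N-1}(Q,H;\Z)$. It follows that continuation along a loop in $\mathcal G$ replaces $\Pi$ with $A\Pi\mathsf E$. Here $A$ is an integer matrix, and $\mathsf E$ is the diagonal matrix of the sign changes of the roots $\delta_J$. So the real analytic matrix $\sM=\overline\Pi{}^{-1}\Pi$ is replaced with $\mathsf E\sM\mathsf E$. In particular, $\sM_{\emptyset,[N]}/\delta_{[N]}$ is a single-valued function of $G\in\mathcal G$, invariant under permutations of the indices. For an admissible basis $v$ with Gram matrix $G$, we define
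$$
L(v)=\det(v)\cdot\sM_{\emptyset,[N]}/\delta_{[N]} ,
$$
and we put $L=0$ on dependent tuples. Property (1) holds, since $\Pi$ is real for positive definite $G$.

\textsl{Property (2).} We have $d\sM=\sM\omega-\overline\omega\sM$. Also $\sM=\overline Y{}^{-1}Y$, where $Y$ is the solution of $dY=Y\omega$ that equals the unit matrix at the base point. The matrix $Y$ is unipotent and triangular with respect to inclusion of subsets. Its block indexed by the subsets between $I$ and $J$ involves only the forms $\omega_{I'J'}$ with $I\subset I'\subset J'\subset J$. These are the forms associated with the Schur complement of $G_I$ in $G_J$. Hence $\sM_{IJ}$ is the value of $L$ for this Schur complement, taken with the determinant $\delta_J/\delta_I$. So the entry $(\emptyset,[N])$ of the equation for $d\sM$ is~\eqref{e_dL}. For $N=2$ it is $dL=\omega-\overline\omega$, which gives the stated formula.

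\textsl{Property (3).} For $N=2$, the relation holds for both $L$ and $\omega$ by~\eqref{e_r}. Let $N\ge4$, and use induction. We may assume that $v_0,\ldots,v_N$ span $\C^N$. Let $B$ be the support of the linear relation between them. The admissible families with a given $B$ form a non-empty Zariski open subset of a smooth irreducible variety. This subset is connected and contains real families, for which all terms vanish. So it suffices to show that the differential of the alternating sum is zero on it.

Apply~\eqref{e_dL} to the non-zero terms, and group the summands according to the span $U$ of $v_I$. Let $A=\{a: v_a\in U\}$. If $B\subset A$, then the summands of the group have the same second factor. Their first factors form the alternating sum for the family $v_A$ in $U$. If $B\not\subset A$, then $I=A$ in all summands of the group. Their second factors form the alternating sum for the projections to $U^\perp$ of the remaining vectors. In both cases the family is admissible, and the sum vanishes by induction.

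\textsl{Property (4).} For $N=2$ we have $L=\ell/(\pi i)$. For $N\ge4$, the links of edges are real spherical simplices, so the second sum in~\eqref{e_dL} vanishes. By induction and Schl\"afli's formula, $dL$ is a non-zero constant multiple of the differential of the volume on the connected set of positive simplices. The constant of integration is zero, as we see by cutting a simplex in two and using (3).
\end{proof}

Let $\tau$ be an automorphism of $\C$ fixing $i$. Every family in $E(V)$ is admissible, and so is its image under $\tau$. By Proposition~\ref{p_L}, we obtain a linear map
$$
\rho_\tau\colon S(V)\to\C,\qquad[v_1,\ldots,v_N]\mapsto L(\tau v_1,\ldots,\tau v_N).
$$

\begin{propos}\label{p_reg}
Let $N\ge4$ be even. If polyhedra $P_0$ and $P_1$ in $V$ are joined by a flexion, then $\rho_\tau\{P_0\}=\rho_\tau\{P_1\}$ for all $\tau$.
\end{propos}

\begin{proof}
The map $\tau$ is a homeomorphism, in the Zariski topology, of $\Sigma_\C$ onto the variety $\Sigma^\tau_\C$ defined by the conjugate Gram matrices. So $\tau P_0$ and $\tau P_1$ lie in the same connected component of $\Sigma_\C^\tau$. For $v\in\Sigma^\tau_\C$, choose $u\in\C^N$ such that all $(u,v_T)$ are admissible bases, and put $\lambda(v)=\sum_TZ(T)L(u,v_T)$. This does not depend on $u$: by property (3), any choice can be compared with a generic one. Locally $u$ may be kept fixed, so $\lambda$ is continuous. We compute $d\lambda$ on the smooth part of an irreducible component, using~\eqref{e_dL}. There are four kinds of subsets $I$.

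If $I$ is an edge of $Z$, then $\omega(v_I)=0$, since edges are rigid. If $I=\{u,a\}$, then the coefficient of $\overline{\omega(v_I)}$ is the sum of $L$ over a cycle. It vanishes by coning and property (3). If $I=\{u\}\cup H$ with $|H|=N-3$, then the coefficient of $L(v_I)$ is the sum of $\omega$ over a $1$-cycle, which vanishes by~\eqref{e_r}. Finally, if $I$ is a ridge $F$, then $L(v_F)=\rho_\tau[F]$, and its coefficient is $\sum_aZ(a,F)\,\omega\bigl((u,v_a)/v_F\bigr)$. Hence
$$
d\lambda=\frac1{2\pi i}\sum_F\rho_\tau[F]\,\dlog z_F^\tau ,
$$
where $z_F^\tau$ is the polynomial $z_F$ with conjugated coefficients. Applying $\tau$ to Lemma~\ref{l_ridges}, we get $\sum\mu[F]\dlog z_F^\tau=0$ for every linear function $\mu\colon S(V')\to\Q$. On the span of the classes $[F]$, the function $\rho_\tau$ is a complex linear combination of such $\mu$. So $d\lambda=0$, and $\lambda$ is constant on connected components.
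\end{proof}

\section{A vanishing criterion}\label{s_crit}

We use two results on the cohomology of groups. Here $H_c^*$ denotes continuous cohomology.

\smallskip
(A) (Borel and Yang~\cite{BY}.) \textit{If\/ $\mathbf G$ is a simply connected semisimple group over a number field $K$, then the restriction $H^*_c(\mathbf G(K\otimes\R);\R)\to H^*(\mathbf G(K);\R)$ is an isomorphism.} The semisimple case reduces to the absolutely almost simple one by the K\"unneth formula and restriction of scalars.

\smallskip
(B) (Moore~\cite{Moo}, Austin and Moore~\cite{AM}.) \textit{For a second countable locally compact group, every real measurable cocycle defined almost everywhere is cohomologous to a continuous cocycle.}

\smallskip
Put $B(V)=H_{N-1}(\Gamma;\ori(V))$. By~\eqref{e_hyper}, the inclusion of the subcomplex $D_1=\Q$ in $D(V)$ induces a map $e\colon B(V)\to S(V)$.

We need an explicit formula for $e$. The join of $N$ copies of $\Gamma^+$ is an $(N-2)$-connected free $\Gamma^+$-complex. So every class in $H_{N-1}(\Gamma^+;\Q)$ is represented by a chain $z=\sum_\alpha n_\alpha(g_{\alpha1},\ldots,g_{\alpha N})$ with the following property: \textit{for each $j$, deleting the $j$th entry turns $z$ into zero modulo left translations.} For any $u_1,\ldots,u_N\in E(V)$, we then have
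\begin{equation}\label{e_e}
e(z)=\pm\sum_\alpha n_\alpha[g_{\alpha1}u_1,\ldots,g_{\alpha N}u_N],
\end{equation}
where the sign depends only on $N$. Indeed, $D_1$ corresponds to $C_0\subset C'$. Since $C$ is acyclic, $e$ is induced, up to sign, by the projection $C/C_0\to C/C'$. The complex $C/C_0$ is a shifted resolution of $\Q$, and the join maps to it equivariantly if we send the vertex $g$ of the $j$th copy to $gu_j$.

\begin{lem}\label{l_hom}
We have $H_q(\Gamma;\ori(V))=0$ for $q<N-1$, and the map $e$ is injective. Moreover, let $N\ge3$ and $\beta\in B(V)$. Suppose that $\rho_\tau(e\beta)=0$ for all $\tau$ if $N$ is even, and that $e\beta$ has zero volume if\/ $V$ is Lorentzian. Then $\beta=0$.
\end{lem}

\begin{proof}
If $V$ is Lorentzian and $N=1$, then $\Gamma$ is trivial and $e$ is the identity of $\Q$. Otherwise $H_q(\Gamma;\ori(V))$ is the \textit{anti-invariant} part of $H_q(\Gamma^+;\Q)$, that is, the $(-1)$-eigenspace of a coordinate reflection. If $V$ is Euclidean and $N$ is odd, it vanishes for all $q$, since $-1$ is central. The case $N=2$ follows from~\eqref{e_two} and~\eqref{e_e}.

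Let $N\ge3$, and let $\mathbf G$ be the spin group over $\Q$ of the standard form on $V$. As $k$ is real closed, $\Gamma^+=\mathbf G(k)/\{\pm1\}$. So $H_*(\Gamma^+;\Q)$ is the direct limit of the spaces $H_*(\mathbf G(K);\Q)$ over the number fields $K\subset k$. By (A), the real cohomology of $\mathbf G(K)$ is the tensor product of the continuous cohomology rings of the groups $\mathbf G(K_w)$ over the infinite places $w$. Each factor is the cohomology of the compact dual symmetric space, see~\cite{BW}. There are three cases.

For the compact group $\Spin(N)$, the factor is $\R$. For $\Spin(n,1)$, it is $H^*(\bS^n)$. The top class is the volume class; it has degree $N-1$ and is anti-invariant. For $\Spin(N,\C)$, the factor is the exterior algebra $H^*(\Spin(N))$. The reflection acts on it trivially if $N$ is odd. If $N$ is even, it reverses one generator of degree $N-1$, corresponding to the Euler class, and fixes the other generators.

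It follows that there are no anti-invariant classes in degrees below $N-1$. In degree $N-1$, they are spanned by the volume classes at the real places (if $V$ is Lorentzian) and the Euler generators at the complex places (if $N$ is even).

Suppose that $N$ is even. We express the Euler generator through $L$. Fix a unit vector $u\in\C^N$. By Proposition~\ref{p_L}, the function $L(g_1u,\ldots,g_Nu)$ is an invariant measurable cocycle on $\SO(N,\C)$, defined almost everywhere. By (B), it equals $c+\delta b$ almost everywhere, where $c$ is a continuous cocycle and $b$ is an invariant measurable cochain. Let $z$ be a chain of the above form in $\SO(N,\C)$. Replacing each $g_{\alpha j}$ with $g_{\alpha j}h_j$ preserves both the property of $z$ and its homology class. For almost all $(h_1,\ldots,h_N)$, the equality with $c+\delta b$ holds for all tuples of the new chain, and the values of $\delta b$ cancel in the sum. Therefore
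\begin{equation}\label{e_pair}
\sum_\alpha n_\alpha L(g_{\alpha1}u_1,\ldots,g_{\alpha N}u_N)=\langle c,z\rangle
\end{equation}
for almost all $u_1,\ldots,u_N$. By continuity, this holds whenever all tuples on the left are admissible bases.

Take for $z$ the fundamental class of a closed oriented hyperbolic $(N-1)$-manifold; such manifolds exist by~\cite{Bor}. Take generic $u_j\in\Lambda^{N-1}$. By property (4), the left-hand side of~\eqref{e_pair} is a non-zero multiple of the volume of the manifold. It changes sign when $z$ is conjugated by the reflection. So the anti-invariant part of $[c]$ is a non-zero multiple of the Euler generator. Now apply~\eqref{e_pair} to $\tau\beta$, with the vectors $\tau u_j$ for generic $u_j\in E(V)$. By~\eqref{e_e}, we see that $\rho_\tau(e\beta)$ is a fixed non-zero multiple of the value of the Euler generator on $\tau\beta$.

Finally, let $\beta$ satisfy the hypotheses, and represent it by an anti-invariant class defined over a number field $K\subset k$. Choose $x\in K$ that is positive in $k$ and negative under all other real embeddings of $K$. Put $K'=K(\sqrt x)\subset k$. All real embeddings of $K'$ restrict to the given embedding of $K$. So, by~\eqref{e_e}, the volume classes at the real places of $K'$ take the value $\pm\vol(e\beta)=0$ on $\beta$. Each complex embedding of $K'$ extends to an automorphism $\tau$ of $\C$ fixing $i$. So the Euler generators also vanish on $\beta$. Hence $\beta=0$. In particular, $e$ is injective.
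\end{proof}

\begin{propos}\label{p_crit}
Let $N\ge3$, and let $\alpha\in S(V)$ satisfy $\Delta_j\alpha=0$ for $0<j<N$. Suppose that $\rho_\tau(\alpha)=0$ for all $\tau$ if $N$ is even, and that $\alpha$ has zero volume if\/ $V$ is Lorentzian. Then $\alpha=0$.
\end{propos}

\begin{proof}
We omit the factor $\ori(V)$ in the coefficients. Let $p$ be the least number such that $\alpha$ comes from a class $\widetilde\alpha\in H_N(\Gamma;D_{\le p})$. Let $\beta$ be the image of $\widetilde\alpha$ in
$$
H_N(\Gamma;D_{\le p}/D_{\le p-1})=H_{N-p}(\Gamma;D_p).
$$
The group $\Gamma$ acts transitively on the decompositions $V_1\perp\cdots\perp V_p$ with given dimensions $N_1,\ldots,N_p$, and the stabilizer is $\prod\Gamma(V_s)$. Note that $N-p=\sum(N_s-1)$. So Shapiro's lemma, the K\"unneth formula and the vanishing in Lemma~\ref{l_hom} give
$$
H_{N-p}(\Gamma;D_p)=\bigoplus_{N_1+\cdots+N_p=N}B(V_1)\otimes\cdots\otimes B(V_p).
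$$

Suppose that $p\ge2$. Consider the iterated Dehn invariant $S(V)\to S(V_1)\otimes\cdots\otimes S(V_p)$. It is induced by the chain map that cuts decompositions at the dimensions $N_1,N_1+N_2,\ldots$. This chain map vanishes on $D_{\le p-1}$, and on $D_p$ it is the projection onto the decompositions of type $(N_1,\ldots,N_p)$. So, up to sign, the value of the invariant on $\alpha$ is the image of the corresponding component of $\beta$ under $e\otimes\cdots\otimes e$. This value is zero, since the invariant factors through $\Delta_{N_1}$. As $e$ is injective, we get $\beta=0$. Then $\widetilde\alpha$ comes from $D_{\le p-1}$, contrary to the choice of $p$.

Thus $p=1$, that is, $\alpha=e\beta$ with $\beta\in B(V)$. By Lemma~\ref{l_hom}, $\beta=0$.
\end{proof}

\section{Scissors congruence of flexible polyhedra}\label{s_proof}

\begin{theorem}\label{t_red}
Suppose that $V$ is Euclidean and $N\ge3$, or $V$ is Lorentzian and $N\ge4$. If polyhedra $P_0$ and $P_1$ in $V$ are joined by a flexion, then $\{P_0\}=\{P_1\}$ in $S(V)$.
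\end{theorem}

\begin{proof}
We use induction on $N$. Since $S_3=0$, we may assume that $N\ge4$. We check the hypotheses of Proposition~\ref{p_crit} for $\alpha=\{P_1\}-\{P_0\}$.

If $N-j$ is odd, then $\Delta_j\alpha=0$ automatically. Let $N-j\ge4$ be even, and let $F$ be a face with $j$ vertices. Choose a continuous family of positive orthonormal frames of $v_F^\perp$ along the flexion, algebraic at both ends. In these frames, the links of $F$ form a flexion in a Euclidean space of dimension $N-j$ with algebraic end positions. By induction, the class of the link is the same for $P_0$ and $P_1$. The class $[F]$ is also the same. So $\Delta_j\alpha=0$ by~\eqref{e_dehnP}.

Let $j=N-2$. The injection $r\colon S_2\to\C^*\otimes\Q$ takes $\{P_F\}$ to $z_F^2$ times a factor that is constant during the flexion. Hence $\mathrm{id}\otimes r$ takes $\Delta_{N-2}\alpha$ to
$$
\sum_F[F]\otimes\bigl(z_F(P_1)/z_F(P_0)\bigr)^2 .
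$$
By Lemma~\ref{l_ridges}, the contraction of this tensor with any linear function $\mu\colon S(V')\to\Q$ is trivial. So $\Delta_{N-2}\alpha=0$.

For even $N$, we have $\rho_\tau(\alpha)=0$ by Proposition~\ref{p_reg}. In the Lorentzian case, $\alpha$ has zero volume. This is the Bellows Conjecture in $\Lambda^n$, and it follows from~\eqref{e_schl} and Lemma~\ref{l_ridges}, since the volume of ridges is a real linear combination of rational functions $\mu$. Thus $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_main}]
For $\Lambda^n$, apply the map $S(V)\to\CP(\Lambda^n)\otimes\Q$ to the equality in Theorem~\ref{t_red}.

For $\bS^n$, we must recover the suspensions, which $S_N$ ignores. Let $A$ be the rational scissors congruence group of polyhedral cones in $V=k^N$ with respect to $\Gamma$. It maps to $\CP(\bS^n)\otimes\Q$. Let $A_j\subset A$ be spanned by the cones that contain a $j$-dimensional linear subspace. Let $\alpha\in A$ be the class of $\varkappa_{P_1}-\varkappa_{P_0}$, where the apex $u$ is generic and algebraic. We claim that $\alpha\in A_{N-2}$.

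Fix $j\le N-3$ and a $j$-dimensional subspace $U$. There is a surjection
$$
s_j\colon S_{N-j}\to A_j/A_{j+1}
$$
that takes the symbol of a positive basis $w$ of $U^\perp$ to the class of $U+\operatorname{cone}(w)$. It is well defined. Indeed, consider relation~\eqref{e_cocycle} for non-zero vectors spanning $U^\perp$. If the linear relation between them has coefficients of both signs, then~\eqref{e_cocycle} compares two triangulations of the same cone. Otherwise its left-hand side is, up to sign, a triangulation of a cone containing a line.

We use the classical Dehn invariants $\Theta_j\colon A\to\R\otimes S_{N-j}$, see~\cite{Sah},~\cite{Dup}. On a simplex, $\Theta_j$ is the sum, over the faces $F$ with $j$ vertices, of the tensor products of $\vol(F)$ with the class of the link of $F$. We put $\vol(\emptyset)=\sigma_{-1}=1$. To compute $\Theta_j$ on $U'+\operatorname{cone}(w)$, where $\dim U'\ge j$, cut $U'$ into orthants with edges $\pm e_s$. If a face contains neither $e_s$ nor $-e_s$ for some $s$, then its links cancel in pairs in $S_{N-j}$. The remaining faces with $j$ vertices exist only if $\dim U'=j$, and then they fill the unit sphere of $U'$. Therefore
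$$
\Theta_j(A_{j+1})=0,\qquad\Theta_j\bigl(s_j(\beta)\bigr)=\sigma_{j-1}\otimes\beta .
$$
So the kernel of $\Theta_j$ on $A_j$ is exactly $A_{j+1}$.

If $N-j$ is odd, then $\Theta_j=0$. If $N-j$ is even, then, as in~\eqref{e_dehnP},
$$
\Theta_j(\varkappa_P)=\sum_{|F|=j}\vol(F)\otimes\{P_F\},
$$
where $P_\emptyset=P$. By Theorem~\ref{t_red} applied to the links, $\Theta_j\alpha=0$ for $j=0,\ldots,N-3$. Hence $\alpha$ lies successively in $A_1,A_2,\ldots,A_{N-2}$, as claimed.

The space $A_{N-2}$ is spanned by lunes, and a rational combination of lunes equals $\Lun(\theta)$ for some real $\theta$. So $[P_1]-[P_0]=\Lun(\theta)$ in $\CP(\bS^n)\otimes\Q$. Comparing the volumes, we find that $\theta=2\pi(\CV(P_1)-\CV(P_0))/\sigma_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ale} V.~Alexandrov, \textit{An example of a flexible polyhedron with nonconstant volume in the spherical space}, Beitr. Algebra Geom. \textbf{38} (1997), 11--18.

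\bibitem{Aom} K.~Aomoto, \textit{Analytic structure of Schl\"afli function}, Nagoya Math. J. \textbf{68} (1977), 1--16.

\bibitem{AM} T.~Austin, C.~C.~Moore, \textit{Continuity properties of measurable group cohomology}, Math. Ann. \textbf{356} (2013), 885--937.

\bibitem{Bjo} J.-E.~Bj\"ork, \textit{On extensions of holomorphic functions satisfying a polynomial growth condition on algebraic varieties in $\C^n$}, Ann. Inst. Fourier \textbf{24}:4 (1974), 157--165.

\bibitem{Bor} A.~Borel, \textit{Compact Clifford--Klein forms of symmetric spaces}, Topology \textbf{2} (1963), 111--122.

\bibitem{BW} A.~Borel, N.~Wallach, \textit{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem{BY} A.~Borel, J.~Yang, \textit{The rank conjecture for number fields}, Math. Res. Lett. \textbf{1} (1994), 689--699.

\bibitem{CZ} J.~A.~Campbell, I.~Zakharevich, \textit{Hilbert's third problem and a conjecture of Goncharov}, Adv. Math. \textbf{451} (2024), 109757.

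\bibitem{Cat} J.-L.~Cathelineau, \textit{Scissors congruences and the bar and cobar constructions}, J. Pure Appl. Algebra \textbf{181} (2003), 141--179.

\bibitem{Con} R.~Connelly, \textit{The rigidity of polyhedral surfaces}, Math. Mag. \textbf{52} (1979), 275--283.

\bibitem{Dup} J.~L.~Dupont, \textit{Scissors congruences, group homology and characteristic classes}, World Scientific, 2001.

\bibitem{GaiE} A.~A.~Gaifullin, \textit{Generalization of Sabitov's theorem to polyhedra of arbitrary dimensions}, Discrete Comput. Geom. \textbf{52} (2014), 195--220.

\bibitem{GaiS} A.~A.~Gaifullin, \textit{Embedded flexible spherical cross-polytopes with nonconstant volumes}, Proc. Steklov Inst. Math. \textbf{288} (2015), 56--80.

\bibitem{GaiL} A.~A.~Gaifullin, \textit{The analytic continuation of volume and the Bellows conjecture in Lobachevsky spaces}, Sb. Math. \textbf{206} (2015), 1564--1609.

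\bibitem{GaiX} A.~A.~Gaifullin, \textit{Exotic spherical flexible octahedra and counterexamples to the Modified Bellows Conjecture}, arXiv:2503.09582.

\bibitem{GI} A.~A.~Gaifullin, L.~S.~Ignashchenko, \textit{Dehn invariant and scissors congruence of flexible polyhedra}, Proc. Steklov Inst. Math. \textbf{302} (2018), 130--145; arXiv:1710.11247.

\bibitem{Gon} A.~B.~Goncharov, \textit{Volumes of hyperbolic manifolds and mixed Tate motives}, J. Amer. Math. Soc. \textbf{12} (1999), 569--618.

\bibitem{Li} S.~Li, \textit{On the volume of flexible polyhedra in even-dimensional hyperbolic space}, arXiv:2612.35531. See also S.~Li, \textit{Volume invariance for flexible hyperbolic polyhedra with finite or ideal vertices}, arXiv:2612.24329.

\bibitem{Moo} C.~C.~Moore, \textit{Group extensions and cohomology for locally compact groups. III}, Trans. Amer. Math. Soc. \textbf{221} (1976), 1--33.

\bibitem{Sab} I.~Kh.~Sabitov, \textit{The volume as a metric invariant of polyhedra}, Discrete Comput. Geom. \textbf{20} (1998), 405--425.

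\bibitem{Sah} C.-H.~Sah, \textit{Hilbert's third problem: scissors congruence}, Pitman, 1979.

\bibitem{Ser} J.-P.~Serre, \textit{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
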